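\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
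\DeclareMathOperator{\End}{End}

\begin{document}
\title[A short proof of $\fp$-adic super-approximation]{A short proof of super-approximation in the $\fp$-adic semisimple case.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finitely generated group of matrices over a number field whose Zariski-closure is semisimple. Salehi Golsefidy proved that the translation actions of $\Gamma$ on its compact $\fp$-adic closures have a spectral gap which is uniform in $\fp$. We give a short proof of this theorem.

As in the original proof, expansion modulo primes is taken as known. The passage to prime powers is reduced to a sum-product statement for finite, not necessarily commutative, rings. That statement is proved from scratch in about a page.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main result.}
A finitely supported symmetric probability measure $\mu$ on a compact group $G$ defines a self-adjoint operator $T_\mu f=\mu*f$ on $L^2(G)$. We write $\lambda(\mu;G)$ for its norm on the functions of mean zero, and $\cP_\Omega$ for the uniform probability measure on a finite set $\Omega$. Suppose $\Omega$ generates a dense subgroup of $G$. A \emph{sign character} is a continuous homomorphism $G\to\{\pm1\}$ which equals $-1$ on all of $\Omega$. There is at most one, and there is none if $1\in\Omega$.

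Our aim is a short proof of the main theorem of \cite{SG1}.

\begin{thm}[Salehi Golsefidy]\label{t:main}
Let $k$ be a number field, and let $\Gamma$ be generated by a finite symmetric set $\Omega\subseteq\GL_{n_0}(k)$. Assume that the identity component of the Zariski-closure $\GG$ of $\Gamma$ is semisimple. Let $\cC$ be the set of finite places $\fp$ of $k$ for which the closure $\Gamma_\fp$ of $\Gamma$ in $\GL_{n_0}(k_\fp)$ is compact. Then there is $\lambda_0<1$ such that
\[
\lambda(\cP_\Omega;\Gamma_\fp)\le\lambda_0
\]
for every $\fp\in\cC$ for which $\Gamma_\fp$ has no sign character. For all other $\fp\in\cC$, the norm of $T_{\cP_\Omega}$ is at most $\lambda_0$ on the orthogonal complement of the constants and the sign character.
\end{thm}

\begin{remark}
The statement in \cite{SG1} does not mention the sign character, but it has to be set aside, being an eigenfunction with eigenvalue $-1$. It can occur. Let $\Omega$ consist of $\left(\begin{smallmatrix}1&\pm2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\\pm2&1\end{smallmatrix}\right)$, and let $\fp=2$. Then $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto(-1)^{(b+c)/2}$ is a sign character.
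\end{remark}

\subsection{Consequences.}
For every $\fp\in\cC$, the spectrum on the functions of mean zero lies in $[-1,\lambda_0]$. Hence the Cayley graphs of $\Gamma$ modulo $\fp^n$ form one family of expanders, as $n$ runs over the positive integers and $\fp$ over the places where $\Omega$ is integral. For the applications to local spectral gap, the Banach--Ruziewicz problem and orbit equivalence, see \cite[Section 1.2]{SG1}.

\subsection{Comparison with earlier works.}
Bourgain and Gamburd \cite{BG2} treated Zariski-dense subgroups of $\SL_{n_0}(\Z)$ modulo the powers of a fixed large prime, and \cite{SG1} extends their method. Using the effective Nullstellensatz and the arithmetic B\'ezout theorem, it finds a quantitatively regular element with a large centralizer in an approximate subgroup. It then regularizes this centralizer, diagonalizes it, and applies the sum-product theorem of the separate paper \cite{SG3} to the eigenvalues. The output is spread by commutators, one simple factor at a time. Multiplicities are bounded by Howe's orbit method. The extension to perfect groups in \cite{SG2} builds on \cite{SG1}.

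A second route, due to Bourgain and Varj\'u \cite{BV} and extended by He and de Saxc\'e \cite{HS}, treats all moduli for groups of integral matrices with simple Zariski-closure. It depends on the quantitative equidistribution of linear random walks on tori, a deep theorem which originates in \cite{BFLM}.

From the second route we take the idea of multiplying conjugates of an element close to $1$, which amounts to adding them in the Lie algebra. Thus the ring $E$ spanned by the adjoint action operates on the logarithms of short products. Our point is that neither maximal tori nor equidistribution on tori are needed to control this ring. Proposition~\ref{p:ring} shows that a subset of $E$ which does not concentrate on affine hyperplanes produces a large ideal in boundedly many sums and products. It assumes nothing about the multiplication in $E$, so simple factors, fields of definition and ramification play no role in it. Its hypothesis is linear, and we check it with a single determinant.

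The plan of the proof of Proposition~\ref{p:ring}, to cover the ring by a sum of dilates and then remove the dilations one by one, is that of Edgar and Miller \cite{EM} and of Bourgain, Katz and Tao \cite{BKT}. The step that we have not found in the literature is Lemma~\ref{l:remove}, which carries out the removal in the presence of zero divisors and without commutativity. For related results see \cite{He}, on real simple algebras, and \cite{OR}, which has a short proof of a projection theorem for division algebras over local fields.

The frame of the argument is standard. Section~\ref{ss:machine} is the method of \cite{BG1}, with the multiplicity argument of \cite{SX}. The reduction to a simply-connected group and the form of Theorem~\ref{t:bounded} follow \cite{SG1}. So does the idea of escaping from a subvariety modulo $p^j$ by combining a height bound with expansion modulo an auxiliary prime; see also \cite{BG2,BGS}.

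Apart from textbook material and the Lang--Weil estimate, we quote only Lemma~\ref{l:BSG} and the four facts (P1)--(P4) of Section~\ref{ss:primes}. All of them are also inputs of \cite{SG1}. The deepest is expansion modulo primes \cite{SGV}, which we do not reprove. No result of \cite{SG1,SG2,SG3} is used.

\section{Preliminaries}

We write $A^i$ for the set of products of $i$ elements of $A$, and $\mu^{(l)}$ for the $l$-th convolution power of $\mu$. Characters and representations are continuous. The order of a character $\chi$ of an abelian group is denoted by $|\chi|$.

\subsection{Measures which do not flatten.}
We use the following form of the Balog--Szemer\'edi--Gowers theorem. Norms are taken with respect to the counting measure.

\begin{lem}[{\cite[Lemma 1.4.1]{Tao}}]\label{l:BSG}
There is an absolute constant $R\ge1$ with the following property. Let $\nu$ be a symmetric probability measure on a finite group, let $M\ge2$, and suppose $\|\nu*\nu\|_2\ge M^{-1}\|\nu\|_2$. Then there is a symmetric set $A\ni1$ with
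\[
(\nu*\nu)(A)\ge M^{-R}\qquad\text{and}\qquad |A^i|\le M^{Ri}\|\nu\|_2^{-2}\quad\text{for all }i\ge1.
\]
\end{lem}

The reference provides an $M^{O(1)}$-approximate subgroup $H$ of size at most $M^{O(1)}\|\nu\|_2^{-2}$ with a translate of mass at least $M^{-O(1)}$. One takes $A=H^2$.

\subsection{Passing to a simply-connected group over $\Q$.}
Let $\Gamma^+=\langle\Omega^2\rangle$, a subgroup of index at most two in $\Gamma$. View $V=k^{n_0}$ as a vector space over $\Q$, and let $\GG_1$ be the identity component of the Zariski-closure of $\Gamma$ in $\GL(V)$. Over $\overline\Q$, it is a subgroup of the product of the Galois conjugates of $\GG^\circ$ which projects onto every factor. All the projections of its radical are therefore trivial, and $\GG_1$ is semisimple.

Let $\iota:\HH\to\GG_1$ be the simply-connected cover, and put $\Lambda=\HH(\Q)\cap\iota^{-1}(\Gamma^+)$. The group $\GG_1(\Q)/\iota(\HH(\Q))$ embeds in $H^1(\Q,\ker\iota)$, so it is abelian and torsion. As $\Gamma^+\cap\GG_1(\Q)$ is finitely generated, $\iota(\Lambda)$ has finite index in $\Gamma^+$. Hence $\Lambda$ is finitely generated and Zariski-dense in $\HH$. We fix a finite symmetric generating set $\Sigma\ni1$ of $\Lambda$, and put $\mu=\cP_\Sigma$. We also fix a $\Q$-embedding $\HH\subseteq\GL_{n_1}$. Until Section~\ref{s:ring}, constants may depend on these data, but never on a prime or a place.

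Since $V\otimes\Q_p=\bigoplus_{\fp|p}k_\fp^{n_0}$, the map $\iota$ gives a $\Q_p$-representation $\iota_\fp$ of $\HH$ on $k_\fp^{n_0}$ for each $\fp|p$.

\subsection{Strong approximation, and expansion modulo primes.}\label{ss:primes}
There are $p_0\ge3$ and $\lambda_1<1$ such that for every prime $p>p_0$ the group $\HH$ has good reduction, $\Lambda\subseteq\HH(\Z_p)$, and the following hold.
\begin{enumerate}
\item[(P1)] $\Lambda$ is dense in $\HH(\Z_p)$ \cite[Theorem 5.4]{Nor}.
\item[(P2)] A closed subgroup of $\HH(\Z_p)$ which maps onto $\HH(\F_p)$ is equal to $\HH(\Z_p)$ \cite[Theorem 1.3]{Vas}.
\item[(P3)] If $X\subseteq\HH(\F_p)$ has density at least $\frac12p^{-1/4}$, then $X^3=\HH(\F_p)$. Indeed, density greater than $m^{-1/3}$ suffices in any finite group whose non-trivial representations have dimension at least $m$ (see \cite{Gow} and \cite[Corollary 1]{NP}), and here $m=(p-1)/2$ is allowed by \cite{LS}.
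\item[(P4)] $\lambda(\mu;\HH(\F_p))\le\lambda_1$ \cite[Theorem 1]{SGV}. The bound is two-sided because $1\in\Sigma$.
\end{enumerate}
By (P4), $\mu^{(l)}$ gives each point of $\HH(\F_p)$ mass at most $|\HH(\F_p)|^{-1}+\lambda_1^l$. So there is $C_1$ such that
\begin{equation}\label{e:modp}
\mu^{(l)}(g)\le2/|\HH(\F_p)|\qquad\text{for } p>p_0,\ g\in\HH(\F_p),\ l\ge C_1\log p.
\end{equation}

Let $\fh=\Lie(\HH)(\Q)$, and let $\cE\subseteq\End(\fh)$ be the $\Q$-algebra spanned by $\Ad\Lambda$. Choose a basis $e_1,\dots,e_D\in\Ad\Lambda$ of $\cE$. Zariski-density and differentiation give $\ad\fh\subseteq\cE$. By excluding the primes in finitely many denominators, we enlarge $p_0$ so that for $p>p_0$
\begin{equation}\label{e:integral}
\textstyle\bigoplus_i\Z_pe_i\ \text{ is a ring containing }\Ad\Lambda\text{ and }\ad\bigl((\fh\otimes\Q_p)\cap M_{n_1}(\Z_p)\bigr).
\end{equation}

\subsection{The outcome of the reductions.}
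Let $\cF$ be the family consisting of
\begin{itemize}
\item the groups $\HH(\Z_p)$ for $p>p_0$;
\item the closures of $\iota_\fp(\Lambda)$, for the finitely many $\fp\in\cC$ above the primes $p\le p_0$.
\end{itemize}
Each $G\in\cF$ is a compact $p$-adic Lie group, and $p$ will always denote its prime. It receives a homomorphism from $\Lambda$ with dense image, through which we view $\mu$ as a measure on $G$. For each $\fp\in\cC$ the map $\iota:\Lambda\to\Gamma_\fp$ factors through a continuous homomorphism $G\to\Gamma_\fp$ with $G\in\cF$; for $p>p_0$ this is by (P1).

\begin{lem}\label{l:reduction}
If $\lambda_2:=\sup_{G\in\cF}\lambda(\mu;G)<1$, then Theorem~\ref{t:main} holds.
\end{lem}
\begin{proof}
The $\Gamma^+$-invariant functions in $L^2(\Gamma_\fp)$ are spanned by the constants and the sign character, if there is one. Let $f$ be a unit vector orthogonal to them, and put $\tau=\max_{s,t\in\Omega}\|sf-tf\|$. A product of $i$ elements of $\Omega^2$ moves $f$ by at most $i\tau$. Hence the distance from $f$ to the $\Lambda$-invariant functions is at most $(1-\lambda_2)^{-1}\|f-T_\mu f\|=O(\tau)$. It follows that all elements of $\iota(\Lambda)$ move $f$ by $O(\tau)$. Using a fixed finite set of coset representatives, so do all elements of $\Gamma^+$. The average of $f$ over the closure of $\Gamma^+$ is zero. Therefore $\tau\ge c$ for some $c>0$ independent of $\fp$ and $f$, and
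\[
1-\|T_{\cP_\Omega}f\|^2=\frac1{2|\Omega|^2}\sum_{s,t\in\Omega}\|sf-tf\|^2\ge\frac{c^2}{|\Omega|^2}.\qedhere
\]
\end{proof}

This settles the case of trivial $\HH$, which we now exclude.

\subsection{Logarithms.}
\begin{lem}\label{l:log}
There is an integer $d\ge1$ such that every $G\in\cF$ has an $\Ad G$-invariant lattice $\fg\subseteq\Lie(G)$ with the following properties. Write $E$ for the $\Z_p$-span of $\Ad G$ in $\End(\fg)$, and put $G_0=G$ and $G_j=\exp(p^j\fg)$ for $j\ge1$.
\begin{enumerate}
\item Let $m\ge1$, and let $\fa\subseteq p^m\fg$ be an $E$-submodule. Then $\exp\fa$ is a normal subgroup of $G$ which acts trivially on $\fg/\fa$, and $\log$ induces a $G$-equivariant isomorphism
\[
\exp(\fa)/\exp(p^m\fa)\simeq\fa/p^m\fa.
\]
\item The $G_j$ form a basis of neighborhoods of $1$, and $[G:G_j]\le p^{dj}$. The ranks of $\fg$ and $E$ are at most $d$. If $p>p_0$, then $G/G_1=\HH(\F_p)$.
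\item There is a linear surjection $\theta:\cE\otimes\Q_p\to E\otimes\Q_p$ with $\theta(\Ad\gamma)=\Ad\gamma$ for $\gamma\in\Lambda$, and $[E:\sum_i\Z_p\theta(e_i)]\le d$.
\end{enumerate}
\end{lem}
\begin{proof}
For $p>p_0$ take $\fg=(\fh\otimes\Q_p)\cap M_{n_1}(\Z_p)$. Then $G_j$ is the $j$-th congruence subgroup, and \eqref{e:integral} gives $E=\bigoplus_i\Z_pe_i\supseteq\ad\fg$.

For $p\le p_0$ start from any invariant lattice. Differentiation gives $\ad\fg\subseteq E\otimes\Q_p$. Multiplying $\fg$ by a large power of $p$, which does not change $E$, we arrange that $\ad\fg\subseteq pE$, and that $\exp$ is a homeomorphism from $\fg$ onto an open subset of $G$ which obeys the Campbell--Hausdorff formula. As $\Lie(G)\subseteq d\iota_\fp(\fh\otimes\Q_p)$, the $\Lambda$-module $\Lie(G)$ is a subquotient of $\fh\otimes\Q_p$. This gives $\theta$.

Now let $x,y\in\fa$. The degree $i$ part of the series $\log(e^xe^y)$ is $p^{-\lfloor(i-1)/(p-1)\rfloor}$ times a $\Z_p$-combination of brackets of length $i$ \cite[Chapter II, \S8]{Bou}. Such a bracket lies in $p^{m(i-1)}\fa$, and even in $2^{(m+1)(i-1)}\fa$ if $p=2$. Hence
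\[
\log(e^xe^y)\equiv x+y\pmod{p^m\fa}.
\]
For $v\in\fg$ we have $[x,v]=-(\ad v)x\in\fa$, and $\ad x\in pE$. So $(\ad x)^iv/i!\in\fa$ for all $i\ge1$, and $\Ad(e^x)v\equiv v\pmod\fa$. This proves (1).

In particular $G_j/G_{j+1}\simeq\fg/p\fg$ for $j\ge1$. The bounds in (2) and (3) are now clear for $p>p_0$, and we enlarge $d$ to cover the finitely many other groups.
\end{proof}

\subsection{Escaping from affine hyperplanes.}
\begin{prop}\label{p:escape}
There are $0<\kappa\le1$ and $C_0\ge1$ such that for every $G\in\cF$, every character $\chi$ of $(E,+)$, every $z\in\mathbb{C}$ and every $l\ge\log|\chi|$,
\[
\mu^{(l)}\{g\in G:\chi(\Ad g)=z\}\le C_0|\chi|^{-\kappa}.
\]
\end{prop}
\begin{proof}
Using coordinates in the basis $e_1,\dots,e_D$, define a regular function on $\HH^{D+1}$ by
\[
\Delta(\gamma_0,\dots,\gamma_D)=\det(\Ad\gamma_1-\Ad\gamma_0,\dots,\Ad\gamma_D-\Ad\gamma_0).
\]
The elements $\Ad\gamma-1$, $\gamma\in\Lambda$, span a left ideal $J$ of $\cE$, and $\Lambda$ acts trivially on $\cE/J$. But the left module $\cE$ embeds in a power of $\fh$, which is a direct sum of non-trivial irreducible $\Lambda$-modules. So $J=\cE$, and $\Delta$ is not identically zero.

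Let $\gamma_0,\dots,\gamma_D\in\Lambda$ be independent with law $\mu^{(t)}$, where $t$ is large. Pick a prime $\ell$ between $\frac12e^{t/C_1}$ and $e^{t/C_1}$. Since $\HH^{D+1}$ is geometrically irreducible, $\Delta$ vanishes on a proportion $O(1/\ell)$ of $\HH(\F_\ell)^{D+1}$ \cite{LW}. Hence \eqref{e:modp} gives
\begin{equation}\label{e:Delta}
\PP\bigl(\Delta(\gamma_0,\dots,\gamma_D)=0\bigr)=O(e^{-t/C_1}).
\end{equation}

Fix an integer $q\ge2$ such that, for all $t\ge1$ and $\gamma\in\Sigma^t$, the coordinates of $q^t\Ad\gamma$ are integers of absolute value at most $q^{2t}$. We may assume that $|\chi|$ is large, and we take $t=\lfloor\log|\chi|/(4D\log q)\rfloor$. Suppose that $\chi(\Ad\gamma_i)=z$ for $0\le i\le D$. Then $\theta$ sends the integer vectors $q^t(\Ad\gamma_i-\Ad\gamma_0)$ into $\ker\chi$. Their determinant is the integer $u=q^{Dt}\Delta(\gamma_0,\dots,\gamma_D)$, so by Cramer's rule $u\theta(e_i)\in\ker\chi$ for all $i$. If $u\ne0$, then Lemma~\ref{l:log}(3) yields
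\[
|\chi|\le d|u|\le d\,D!\,(2q^{2t})^D=O(|\chi|^{1/2}),
\]
which is false. So $u=0$, and by independence and \eqref{e:Delta},
\[
\mu^{(t)}\{g:\chi(\Ad g)=z\}^{D+1}=O(e^{-t/C_1}).
\]
This is a bound of the required form at time $t\le\log|\chi|$. For $l\ge t$, write $\mu^{(l)}=\mu^{(l-t)}*\mu^{(t)}$ and condition on the first factor $g'$. The character $r\mapsto\chi(\Ad(g')r)$ has the same order as $\chi$, so the same bound holds.
\end{proof}

\begin{cor}\label{c:escape}
For $G\in\cF$, characters $\psi,\psi'$ of $(\fg,+)$, and $l\ge\log|\psi|$,
\[
\mu^{(l)}\{g\in G:\psi\circ\Ad g=\psi'\}\le C_0|\psi|^{-\kappa}.
\]
\end{cor}
\begin{proof}
Choose $v\in\fg$ such that $\psi(v)$ has order $|\psi|$. Apply Proposition~\ref{p:escape} to $\chi(r)=\psi(rv)$ and $z=\psi'(v)$.
\end{proof}

\subsection{Dimensions of representations.}
The \emph{level} of an irreducible unitary representation $\rho$ of $G\in\cF$ is the least $n\ge0$ with $G_n\subseteq\ker\rho$.

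\begin{lem}\label{l:dim}
If $\rho$ has level $n\ge2$, then $\dim\rho\ge C_0^{-1}p^{\kappa n/3}$.
\end{lem}
\begin{proof}
Let $m=\lfloor n/2\rfloor\ge n/3$. By Lemma~\ref{l:log}(1), $G_{n-m}/G_n\simeq\fg/p^m\fg$ equivariantly. Since $\rho$ is non-trivial on $G_{n-1}$, its restriction to this abelian group contains a character $\psi$ of order $p^m$. It then contains the whole $G$-orbit of $\psi$. By Corollary~\ref{c:escape}, this orbit has at least $C_0^{-1}p^{\kappa m}$ elements.
\end{proof}

\section{Spectral gap, bounded generation, and sum-product.}

\subsection{The two statements.}
Theorem~\ref{t:main} will follow from the next result.

\begin{thm}[Bounded generation]\label{t:bounded}
For every $0<\eps<1$ there are $\delta>0$ and a positive integer $C$ with the following property. Let $G\in\cF$, $Q=p^n\ge C$ and $l\ge C\log Q$. If $A\subseteq G$ is symmetric, contains $1$, and has $\mu^{(l)}(A)\ge Q^{-\delta}$, then
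\[
G_{\lfloor\eps n\rfloor}\subseteq A^CG_n.
\]
\end{thm}

This in turn will follow from a statement about rings. For a subset $B$ of a ring, let $\gen BC$ be the set of sums of at most $C$ terms of the form $\pm b_1\cdots b_i$, with $1\le i\le C$ and $b_1,\dots,b_i\in B$. The empty sum $0$ is included.

\begin{prop}[Sum-product]\label{p:ring}
For every integer $d\ge1$ and every $\alpha>0$ there is a positive integer $C=C(d,\alpha)$ with the following property. Let $E$ be a finite unital ring whose additive group is a $p$-group generated by $d$ elements, and let $a\ge0$ be an integer. Let $b,b'$ be independent, identically distributed random elements of a set $B\subseteq E$. Suppose that
\begin{equation}\label{e:hyp}
\PP\bigl(\chi(b)=\chi(b')\bigr)\le|\chi|^{-\alpha}
\end{equation}
for every character $\chi$ of $(E,+)$ with $|\chi|>p^a$. Then $p^{Ca}E\subseteq\gen BC$.
\end{prop}

\subsection{From Theorem~\ref{t:bounded} (Bounded generation) to Theorem~\ref{t:main} (Spectral gap).}\label{ss:machine}
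By Lemma~\ref{l:reduction} and the Peter--Weyl theorem, we must bound $\|\rho(\mu)\|$ away from $1$, uniformly over the non-trivial irreducible representations $\rho$ of the groups $G\in\cF$. Let $n$ be the level of $\rho$, and let $Q=p^n$. Each single $\rho$ has $\|\rho(\mu)\|<1$, because $1\in\Sigma$ and $\Lambda$ has dense image. Only finitely many pairs $(G,\rho)$ have $Q$ below a given bound, so we may assume that $Q$ is large. By (P4) we may then assume that $n\ge2$.

Let $\delta$ and $C$ be given by Theorem~\ref{t:bounded} for $\eps=\kappa/(12d)$, and put
\[
\tau=\min\{\delta/R,\ \kappa/(12RC)\}.
\]
Let $\nu_l$ be the image of $\mu^{(l)}$ in $G/G_n$. Since $Q^{-d/2}\le\|\nu_l\|_2\le1$ for all $l$, one of the numbers $l=2^i\lceil C\log Q\rceil$ with $0\le i\le d/\tau$ satisfies $\|\nu_{2l}\|_2\ge Q^{-\tau}\|\nu_l\|_2$. Let $A\subseteq G/G_n$ be given by Lemma~\ref{l:BSG} for $\nu_l$ and $M=Q^\tau$. Then $\nu_{2l}(A)\ge Q^{-\delta}$, so Theorem~\ref{t:bounded} applies to the preimage of $A$ in $G$. We obtain
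\[
Q^{-d\eps}[G:G_n]\le|A^C|\le Q^{RC\tau}\|\nu_l\|_2^{-2}.
\]
Together with Lemma~\ref{l:dim} and Plancherel's formula, this gives
\[
C_0^{-1}Q^{\kappa/3}\|\rho(\mu)\|^{2l}\le[G:G_n]\,\|\nu_l\|_2^2\le Q^{\kappa/6}.
\]
Thus $\|\rho(\mu)\|^{2l}\le Q^{-\kappa/12}$ for large $Q$. As $l=O(\log Q)$, this is the uniform bound we wanted. \qed

\subsection{From Proposition~\ref{p:ring} (Sum-product) to Theorem~\ref{t:bounded} (Bounded generation).}
Let $C_2=C(d,\kappa/2)$ be the constant of Proposition~\ref{p:ring}, and put
\[
\eta=\frac{\kappa\eps}{2d+2},\qquad\delta=\frac{\kappa\eta}{4C_2}\le\frac\eta4,\qquad s=\lfloor\eta n\rfloor.
\]
The constant $C$ will be large in terms of $\eps$. In particular, we may assume that $C_0\le Q^\delta$.

Let $g$ have the law $\mu^{(l)}$ conditioned on $A$, and let $b$ be the image of $\Ad g$ in the finite ring $E/QE$. Let $\chi$ be a character of this ring. By Proposition~\ref{p:escape}, $\chi(b)$ takes any given value with probability at most $Q^{2\delta}|\chi|^{-\kappa}$. So \eqref{e:hyp} holds with $\alpha=\kappa/2$ and $a=\lfloor4\delta n/\kappa\rfloor$. The integer $C_2a$ is at most $\eta n$, hence at most $s$, and Proposition~\ref{p:ring} gives
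\begin{equation}\label{e:ring}
p^sE\subseteq\gen{\Ad A}{C_2}+p^nE.
\end{equation}

Say that an $E$-submodule $\fa\subseteq p\fg$ is \emph{reached in $N$ steps} if it is generated over $E$ by elements $x$ with $e^x\in A^N$.

\begin{lem}\label{l:cover}
Let $\max\{1,s\}\le m\le n$, and let $\fa\subseteq p^m\fg$ be reached in $N$ steps. Put $N'=dC_2(N+2C_2)$. Then every class in $p^s\fa/p^m\fa$ contains an $x$ with $e^x\in A^{N'}$. In particular,
\[
\exp(p^s\fa)\subseteq A^{N'}\exp(p^m\fa).
\]
\end{lem}
\begin{proof}
The space $\fa/p\fa$ has dimension at most $d$. So, by Nakayama's lemma, $\fa=\sum_{i=1}^dEx_i$ with $e^{x_i}\in A^N$. By \eqref{e:ring}, any element of $p^s\fa$ is congruent modulo $p^m\fa$ to a sum of at most $dC_2$ terms $\pm\Ad(g)x_i$ with $g\in A^{C_2}$. The product of the corresponding elements $ge^{\pm x_i}g^{-1}$ lies in $A^{N'}$. By Lemma~\ref{l:log}(1), its logarithm is in the required class.
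\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bounded} when $s\ge1$]
Here $s\ge\eta n/2\ge2\delta n$. Let $\fa\subseteq p^{2s}\fg$ be the $E$-module generated by $\log(A^2\cap G_{2s})$, and let $j=\lfloor(2d+1)s/\kappa\rfloor$. Note that $j+1\le s+j\le\eps n$.

We claim that $p^j\fg\subseteq\fa$. Otherwise $\fg/\fa$ has a character $\psi$ of order $p^{j+1}$. Some coset of $G_{2s}$ meets $A$ in a set $A'$ with $\mu^{(l)}(A')\ge Q^{-\delta}p^{-2ds}$. For $g,g'\in A'$ the element $g^{-1}g'$ lies in $\exp\fa$, and so acts trivially on $\fg/\fa$. Hence $\psi\circ\Ad g$ is the same for all $g\in A'$. Corollary~\ref{c:escape} now gives
\[
p^{\kappa(j+1)}\le C_0Q^\delta p^{2ds}\le p^{(2d+1)s},
\]
contrary to the choice of $j$.

The module $\fa$ is reached in two steps. Apply Lemma~\ref{l:cover} with $m=2s$. By Nakayama's lemma, its conclusion shows that $p^s\fa$ is reached in $N'$ steps. So we can apply it again, with the same $m$, to $p^s\fa$, then to $p^{2s}\fa$, and so on. We get
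\[
\exp(p^{is}\fa)\subseteq A^{N_i}\exp(p^{(i+1)s}\fa)\qquad(i\ge1),
\]
where $N_i$ depends only on $i$, $d$ and $C_2$. Combine these inclusions for $i\le\lceil2/\eta\rceil$. Since $2s/\eta\ge n$, we find for large $C$ that
\[
G_{\lfloor\eps n\rfloor}\subseteq G_{s+j}\subseteq\exp(p^s\fa)\subseteq A^CG_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bounded} when $s=0$]
Here $n<1/\eta$, so $Q^\delta\le p^{1/4}$, and $p>p_0$ if $C$ is large. By \eqref{e:modp}, the image of $A$ in $\HH(\F_p)$ has density at least $\frac12p^{-1/4}$. Thus $A^3G_1=G$ by (P3), and $\langle A\rangle$ is dense in $G$ by (P2).

Suppose that $A^NG_i=G$ for some $i\ge1$. Then $A^N$ contains a transversal for $G_i$, so by Schreier's lemma $A^{2N+1}\cap G_i$ generates $\langle A\rangle\cap G_i$. This group is dense in $G_i$. Hence $p^i\fg$ is reached in $2N+1$ steps, by Lemma~\ref{l:log}(1) and Nakayama's lemma. Lemma~\ref{l:cover} with $m=1$ gives $G_i\subseteq A^{N'}G_{i+1}$, with $N'$ bounded in terms of $N$. Therefore $A^{N+N'}G_{i+1}=G$. After fewer than $1/\eta$ such steps we have $A^CG_n=G$.
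\end{proof}

\section{Proof of Proposition~\ref{p:ring} (Sum-product).}\label{s:ring}

This section is independent of the previous ones. We keep the notation of Proposition~\ref{p:ring}, and put $h=\lceil(d+2)/\alpha\rceil$.

\subsection{Covering an ideal by dilates.}
\begin{lem}\label{l:dilates}
There are integers $\xi_1,\dots,\xi_h$ such that
\[
p^aE\subseteq\xi_1(B-B)+\dots+\xi_h(B-B).
\]
\end{lem}
\begin{proof}
Put $\phi(\chi)=\mathbb{E}\,\chi(b-b')=|\mathbb{E}\,\chi(b)|^2\ge0$. For given $\xi_1,\dots,\xi_h$, let $\sigma$ be the law of $\sum_i\xi_i(b_i-b_i')$, where the $b_i,b_i'$ are independent copies of $b$. Then $\hat\sigma(\chi)=\prod_i\phi(\chi^{\xi_i})\ge0$.

The average of $\phi(\chi^\xi)$ over $1\le\xi\le|E|$ is $\PP(\chi(b)=\chi(b'))$. There are at most $p^{dj}$ characters of order $p^j$. Averaging over the $\xi_i$ and using \eqref{e:hyp}, we find a choice for which
\[
\sum_{|\chi|>p^a}\hat\sigma(\chi)\le\sum_{j>a}p^{dj}p^{-\alpha hj}\le\sum_{j\ge1}p^{-2j}\le\frac13.
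\]
Let $z\in p^aE$. The characters of order at most $p^a$ equal $1$ at $z$, so they contribute at least $1$ to the sum $|E|\sigma(z)=\sum_\chi\hat\sigma(\chi)\overline{\chi(z)}$. Hence $\sigma(z)>0$.
\end{proof}

\subsection{Differences that lie in a given ideal.}
\begin{lem}\label{l:differences}
For every integer $t\ge a$, the additive group generated by the set $B_t:=(B-B)\cap p^tE$ contains $p^{ht}E$.
\end{lem}
\begin{proof}
Let $\chi$ be a character which is trivial on $B_t$. By the Cauchy--Schwarz inequality,
\[
\PP\bigl(\chi(b)=\chi(b')\bigr)\ge\PP(b-b'\in p^tE)\ge|E/p^tE|^{-1}\ge p^{-dt}.
\]
By \eqref{e:hyp}, $|\chi|\le\max\{p^a,p^{dt/\alpha}\}\le p^{ht}$. So $\chi$ is trivial on $p^{ht}E$, and the lemma follows by duality.
\end{proof}

\subsection{Removing the dilations.}
With the integers of Lemma~\ref{l:dilates}, put
\[
X_i(C)=\gen BC+\xi_1\gen BC+\dots+\xi_i\gen BC\qquad(0\le i\le h).
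\]
These sets are symmetric, and $X_i(C)+X_i(C')\subseteq X_i(C+C')$. For $C,C'\ge2$, multiplication on either side by an element of $\gen B{C'}$ maps $X_i(C)$ into $X_i(CC')$.

\begin{lem}\label{l:remove}
Let $1\le i\le h$, $t\ge a$ and $C\ge2$. If $p^tE\subseteq X_i(C)$, then
\[
p^{(h+1)t}E\subseteq X_{i-1}(6dC^2).
\]
\end{lem}
\begin{proof}
Write $\xi=\xi_i$. For every $z\in p^tE$ choose a decomposition
\[
z=x(z)+\xi y(z),\qquad x(z)\in X_{i-1}(C),\quad y(z)\in\gen BC.
\]
Let $I$ be the additive group generated by
\[
W=\{w\in\gen B{3C}:\ \xi w\in X_{i-1}(3C)\}.
\]
We first show that $B_t\subseteq I$, by exhibiting three kinds of elements of $W$.
\begin{enumerate}
\item For $z,z'\in p^tE$, the element $y(z)+y(z')-y(z+z')$ is in $W$, since $\xi$ times it equals $x(z+z')-x(z)-x(z')$.
\item For $z\in B_t$, the element $y(z)$ is in $W$, since $\xi y(z)=z-x(z)$.
\item For $z\in B_t$, the element $z-y(\xi z)$ is in $W$, since $\xi$ times it equals $x(\xi z)$.
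\end{enumerate}
By (1), the map $y$ is additive modulo $I$. As $\xi$ is an integer, (3) and (2) give
\[
z\equiv y(\xi z)\equiv\xi y(z)\equiv0\pmod I\qquad\text{for all }z\in B_t.
\]
So $B_t\subseteq I$, and $p^{ht}\cdot1\in I$ by Lemma~\ref{l:differences}.

Being a subgroup of $E$, the $p$-group $I$ has $\dim_{\F_p}I/pI\le d$. Hence it is generated by some $w_1,\dots,w_d\in W$, and $p^{ht}\cdot1=\sum_jc_jw_j$ with $c_j\in\Z$. For any $z\in p^tE$ we now have
\[
p^{ht}z=\sum_{j=1}^dw_j\cdot(c_jz)=\sum_{j=1}^d\Bigl(w_j\,x(c_jz)+(\xi w_j)\,y(c_jz)\Bigr).
\]
Each of the $2d$ products on the right belongs to $X_{i-1}(3C^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ring}]
Lemma~\ref{l:dilates} gives $p^aE\subseteq X_h(2)$. Applying Lemma~\ref{l:remove} $h$ times, we get $p^{(h+1)^ha}E\subseteq X_0(C)=\gen BC$, where $C$ depends only on $d$ and $h$. It remains to enlarge $C$ so that $C\ge(h+1)^h$.
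\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\end{document}
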